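# Deletion in abstract Voronoi diagrams and splitting of 3-polytopes in deterministic linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an abstract Voronoi diagram can be computed in deterministic linear time from an embedded spanning tree of its dual graph. Consequently, a site can be deleted in deterministic time linear in the size of its cell, which settles an open problem. We also obtain deterministic linear-time algorithms for recovering a 3-polytope from an embedded spanning tree, and for computing the convex hull of any subset of the vertices of a given 3-polytope.

## 1. Introduction

### Previous results

**Deletion.** Aggarwal, Guibas, Saxe and Shor [1] showed in 1989 that a site whose cell has $h$ edges can be deleted from a Euclidean Voronoi diagram of points in $O(h)$ time. Klein and Lingas [16] extended their method to abstract diagrams in which each site occurs once along a given curve. This does not cover deletion for segments, circles or general abstract diagrams, where a neighbour can occur many times around the deleted cell.

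Junginger and Papadopoulou [13] solved the general problem in *expected* $O(h)$ time. A deterministic linear bound was left open in [13, 20], and it motivates the combinatorial work in [12]. The deterministic alternative is recomputation in $O(h\log h)$ time.

**Splitting.** Given a planar Delaunay triangulation, the triangulation of any subset of its points can be found in linear time. This was first done with randomization [6], and later without [19]. For general 3-polytopes, Chazelle and Mulzer [7] achieved *expected* linear time. I know of no earlier deterministic $o(n\log n)$ bound.

**Spanning trees.** Devillers's method [10] recovers a Delaunay triangulation from a spanning tree in expected $O(n\log^* n)$ time. See [7, 4] for extensions, including to 3-polytopes. Linear time is known for Euclidean points [8], by way of Chazelle's polygon triangulation [5].

### New results

All algorithms below are deterministic. Abstract diagrams satisfy the axioms and the general position assumption of [13], recalled in Section 2. A *witnessed tree* is a spanning tree of the dual graph, given with its embedding and with one point on the Voronoi edge dual to each tree edge.

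**Theorem 1.** An abstract Voronoi diagram of $n$ sites can be computed from a witnessed tree in $O(n)$ time.

**Theorem 2.** A site whose cell has $h$ edges can be deleted from an abstract Voronoi diagram in $O(h)$ time.

In the next two theorems, $P\subset\mathbb R^3$ consists of $n$ points in convex position, no four coplanar.

**Theorem 3.** Given a spanning tree of the edge graph of $\operatorname{conv}P$, with the cyclic order of its edges at each vertex, $\operatorname{conv}P$ can be computed in $O(n)$ time.

**Theorem 4.** Given $\operatorname{conv}P$ and any $B\subseteq P$, $\operatorname{conv}B$ can be computed in $O(n)$ time.

All four bounds are optimal, although the constants are large.

### Method

Our method resembles a construction of Alegría et al. [2]. Their rotating-rays diagram in a convex polygon is a tree, but it falls outside the Klein–Lingas framework. They cut the cyclic sequence of sites into four consecutive chains, turn each chain into an abstract Voronoi diagram of its own, and merge these diagrams using the boundary order.

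Any abstract Voronoi diagram becomes a tree with known leaf order when it is cut along a dual spanning tree. We split and merge this tree at every scale. Tracing merge curves at every scale would cost $O(n\log n)$, so each merge computes only the few vertices at which the participating chains change.

The bottom-up and top-down phases, and the use of planar separators for sublinear queries, follow Chazelle [5]; see also Dallant and Iacono [9]. Their algorithms rely on horizontal ray shooting, which has no direct counterpart for abstract sites. Lemmas 7 and 9 provide the replacement. Binary search for vertices where three groups meet also appears in [11], and our hierarchy is a form of top tree [3].

## 2. Preliminaries

### Abstract diagrams

Each pair of sites $p,q$ has a *bisector* $J(p,q)$. This is an unbounded simple curve that divides the plane into two open domains, one where $p$ *beats* $q$ and one where $q$ beats $p$. We assume the following.

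- For every subset of the sites, the region where a given member beats all the others is nonempty and path-connected, and the closures of these regions cover the plane.
- Two bisectors meet transversally, in finitely many points.
- No three bisectors with a common site pass through one point.

Truncate all bisectors at a large closed curve $\Gamma$ that encloses all their intersections and crosses each of them twice. Add a site $\infty$, present in every diagram, with $J(p,\infty)=\Gamma$. Its cell is the closed exterior of $\Gamma$ on the sphere. For finite $p\in R$, let $\operatorname{cell}(p,R)$ be the set of points on or inside $\Gamma$ where no site of $R$ beats $p$. Let $V(R)$ be the union of the cell boundaries.

We use these standard facts [14, 15, 17]:

- At each point, "beats" is a strict weak order on the finite sites.
- Cells are closed discs.
- $V(R)$ is a connected plane graph of size $O(|R|)$, with vertices of degree three.

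A point on a bisector always carries its pair of sites. A site $s$ *kills* $y\in J(p,q)$, with $p$ finite, if $s$ beats $p$ at $y$. For $p,q\in R\cup\{\infty\}$, the point $y$ lies on a $pq$-edge of $V(R)$ exactly when no site of $R$ kills it. A *crossing* is a vertex of the diagram of three sites, one of which may be $\infty$.

### Input and model

Let $S$ be the set of $n$ finite sites. A *witnessed tree* is a tree $T$ on $S$ or on $S\cup\{\infty\}$ with the following data:

- for each edge $ab$, a *witness* $w(ab)$ in the interior of an $ab$-edge of $V(S)$;
- for each site, the cyclic order of its witnesses around its cell.

No site of $S$ kills a witness.

Fix a point $\omega\in\Gamma$ that lies on no bisector of finite sites, for example immediately after a chosen bisector end. If $T$ omits $\infty$, we join $\infty$ to the best site at $\omega$, with witness $\omega$. This takes $O(n)$ time, so we assume that $T$ contains $\infty$.

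Crossings, witnesses and $\omega$ are the *named points*. As usual, any question about the arrangement of $\Gamma$ and the bisectors of $O(1)$ sites takes constant time. A witness is accessed only through constant-time comparisons with named points along its own bisector. In Theorems 2–4, these comparisons need no additional primitive.

**Lemma 5.** Let $R'\subseteq R$ and $a\in R'\cup\{\infty\}$. Points on both $\partial\operatorname{cell}(a,R)$ and $\partial\operatorname{cell}(a,R')$ have the same cyclic order on both. The cyclic order of three named points on a cell boundary can be found in constant time.

*Proof.* The first disc is contained in the second. Join an interior point of the smaller disc to the given points by disjoint arcs inside it. Both cyclic orders equal the order of these arcs. For the test, let $R'$ consist of $a$ and the partner of $a$ at each of the three points. ∎

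### Patches

A *dart* is a named point together with a direction along its bisector. A *patch* of $V(R)$, where $R\subseteq S$, is an acyclic component of the complement in $V(R)$ of finitely many named points. Its *ends* are the darts that point into it from the removed points. The embedding orders the ends cyclically.

The path between two consecutive ends is an open arc of a single cell boundary. We call it a *corner*, and its site is the site of that cell. Each vertex of a patch lies on three corners, which determine the ends in each of its three branches. The *median* of three distinct ends is the vertex that separates them.

For a subtree $A\subseteq T$, write $V(A)$ for the diagram of its sites. Remove from $V(A)$ the witnesses of $A$, and also $\omega$ if $\infty$ is not a site of $A$. The edges that are cut form a dual spanning tree. By planar duality, what remains is a single patch $\tau(A)$. Its witness darts occur in the order of the Euler tour of $A$. We call this known cyclic sequence $\operatorname{tour}(A)$.

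## 3. A hierarchy of clusters

A *gap* of a subtree is the angle between two cyclically consecutive edges of it at a site. A *cluster* is a subtree with at least one edge to which the rest of $T$ attaches in at most two gaps, at distinct *boundary sites*. Its darts occupy at most two intervals of $\operatorname{tour}(T)$.

Given a partition of the edges into clusters, replace each cluster by an edge between its boundary sites, or by a pendant edge if it has only one. The result is a plane tree. Two clusters are *mergeable* if their edges in this tree

- meet at a vertex of degree two, or
- are consecutive around a vertex, and one of them is pendant there.

The union of a mergeable pair is a cluster.

Level $0$ consists of the single edges. To obtain level $j$ from level $j-1$, repeatedly merge a mergeable pair whose members each have at most $2^{j-1}$ edges, until no such pair remains. Level $L=\lceil\log_2 n\rceil+1$ consists of $T$ alone.

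**Lemma 6.** Level $j$ has $O(n/2^j)$ clusters, each with at most $2^j$ edges. Each contains $O(2^d)$ clusters of level $j-d$. The hierarchy can be built in $O(n)$ time.

*Proof.* Suppose that a cluster with $m$ edges is a union of $N$ level-$j$ clusters. In the corresponding tree of $N$ edges, more than half of the vertices have degree at most two. All but $O(1)$ of these give a mergeable pair within that tree. Every such pair has a member with more than $2^{j-1}$ edges, and every cluster belongs to $O(1)$ such pairs. Hence $N=O(1+m/2^j)$, which gives both counts. With a queue of candidate pairs, each level is built in time linear in the size of the preceding level. ∎

Each cluster stores how its tour is composed from those of its $O(1)$ children, and its number of edges at each boundary site. For a level-$j$ cluster $A$, walking $O(j)$ steps in the hierarchy then lets us

- convert between darts and their ranks in $\operatorname{tour}(A)$;
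- test whether a site belongs to $A$;
- access by rank the edges of $A$ around a site.

For a non-boundary site, the last two operations start by climbing from any edge at that site.

We will support two queries on each cluster $A$.

- **Median$(A,e_1,e_2,e_3)$** returns the median of three ends of $\tau(A)$.
- **Arc$(A,y)$** takes a named point $y\in J(p,q)$, for arbitrary $p,q\in S\cup\{\infty\}$. It either reports that a site of $A$ kills $y$, or returns the maximal arc of $J(p,q)$ through $y$ on which no site of $A$ kills any point.

Arc is defined in the same way for any set of sites. It takes constant time for a single site. For a union of sets, we query each set and keep the nearest endpoint in each direction.

## 4. Merging without tracing

We describe a patch $U$ of $V(R)$ by cutting its cyclic sequence of ends into *runs*. A run is either one explicit dart, or an interval of $\operatorname{tour}(A)$ for a cluster $A$ whose sites lie in $R\cup\{\infty\}$. Corners between two ends of the same run are its *inner corners*. The remaining corners are *junctions*.

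**Lemma 7.** Suppose that $U$ has $k$ runs, whose clusters have level at most $j$, where $j\ge1$. The median of three ends of $U$, together with its corners, can be found with $O(k^4j^2)$ queries to these clusters and $(kj)^{O(1)}$ further time.

*Proof.* Let $R_0$ consist of the sites of these clusters and of the explicit darts. It contains the site of every corner, so $U$ is also a patch of $V(R_0)$. Evaluating Arc$(R_0,\cdot)$ takes at most $k$ cluster queries.

**Step 1: locating a crossing.** Let $v$ be a crossing of sites in $R_0\cup\{\infty\}$. One evaluation of Arc tells whether $v$ is a vertex of $V(R_0)$. If it is, we look for a corner containing $v$ at each of its three sites $a$.

Junctions are tested directly by Lemma 5. An inner corner of a run from $A$ is an arc between consecutive witnesses of $A$ at its site. Binary search among the witnesses of $A$ at $a$ therefore finds the only candidate from that run. Thus we can decide whether $v$ is a vertex of $U$, and if so find its corners.

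**Step 2: medians within one run.** Let $\ell_0,\dots,\ell_t$ be a run from $A$. For $0<i<t$, let $\mu_i$ be the median of $\ell_0,\ell_i,\ell_t$ in $U$, and let $\beta_i$ be the branch at $\mu_i$ containing $\ell_i$. These branches hang from the path between $\ell_0$ and $\ell_t$, so any two are equal or disjoint. Apart from its dart at $\mu_i$, the ends of $\beta_i$ are $\ell_g,\dots,\ell_h$ for some $0<g\le i\le h<t$.

Every corner along $\beta_i$ is an inner corner of the run. All its sites therefore belong to $A$, and $\beta_i$ is an open subtree of $V(A)$. It contains no witness of $A$, because inner corners lie between consecutive witnesses. If $\infty$ is not a site of $A$, it also avoids $\Gamma$. Hence

$$\beta_i\text{ is a component of }\tau(A)\setminus\{\mu_i\}.\tag{1}$$

For $0<r<t$ with $r\ne i$, let $u=\text{Median}(A,\ell_0,\ell_i,\ell_r)$. We claim that the following are equivalent:

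(a) $\ell_r$ is an end of $\beta_i$;

(b) $u\in\beta_i$;

(c) $u$ is a vertex of $U$ whose three corners are inner corners of the run.

By (1), statements (a) and (b) are equivalent, and clearly (b) implies (c). If (c) holds, then $u$ lies in some $\beta_{i'}$. It also lies on the path in $\tau(A)$ from $\ell_0$ to $\ell_i$. Since $\ell_0$ is not an end of $\beta_{i'}$, (1) forces $\ell_i$ to be one. So $\beta_{i'}=\beta_i$, which proves (b).

Step 1 tests (c), so two binary searches find $g$ and $h$. If $g=h$, the dart $\ell_i$ leads directly to $\mu_i$. Otherwise, Median$(A,\ell_0,\ell_g,\ell_h)$ is the vertex of $\beta_i$ adjacent to $\mu_i$, and its corners identify the dart leading to $\mu_i$. In both cases, one evaluation of Arc$(R_0,\cdot)$ finds $\mu_i$. This step uses $O(kj)$ queries.

**Step 3: arbitrary medians.** Split runs so that the given ends $e_1,e_2,e_3$ are runs by themselves. Let $z$ be their median. Its corners separate the three ends, so each run has at most one inner corner containing $z$.

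Suppose that the run $\ell_0,\dots,\ell_t$ has such a corner $c$. Then $z$ lies on the path from $\ell_0$ to $\ell_t$. Also $z\ne\mu_i$, because $\mu_i$ lies on two inner corners of the run. The branch at $\mu_i$ containing $z$ is the one containing at least two of $e_1,e_2,e_3$, and the corners of $\mu_i$ identify it. If this is the branch of $\ell_0$, then $c$ precedes $\ell_i$. Otherwise $c$ follows $\ell_i$. Binary search thus finds $c$ with $O(j)$ applications of Step 2.

Run this search on every run, accepting an arbitrary outcome when the run has no such corner. Together with the junctions, this gives $O(k)$ candidate corners that include all three corners of $z$. Their sites define $O(k^3)$ crossings. Apply Step 1 to each, and return the vertex of $U$ whose corners separate $e_1,e_2,e_3$. ∎

The *skeleton* of a set of ends is the subtree that they span. Its branch vertices are its *nodes*.

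To *subdivide* a patch with $k$ runs, mark the first and last end of each run, find the nodes of their skeleton by computing all medians, and remove these nodes. This leaves $O(k)$ patches, called *corridors*, one for each skeleton path between consecutive nodes or marked ends.

A corridor has two *terminal darts*, at the extremes of its path. On each side of the path, its other ends are consecutive and unmarked, so they belong to a single run. A corridor therefore has at most four runs, from at most two *side clusters*. Its description can be read from the corners of the nodes.

## 5. Sublinear queries

Fix a sufficiently large constant $j_0$. At levels up to $j_0$, we answer queries by brute force. For $j>j_0$, put

$$j^-=j-\lceil3\log_2j\rceil.$$

The *pieces* of a level-$j$ cluster $A$ are its $O(j^3)$ subclusters of level $j^-$. They describe $\tau(A)$ by $O(j^3)$ runs. If $\omega$ is cut, we add its two darts as explicit runs. The best site at $\omega$ is computed from the children, and binary search around that site gives the position of these darts.

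We store the following with $A$.

1. The subdivision of $\tau(A)$ into corridors.
2. The set $W$ consisting of $\infty$, the boundary sites of the pieces, and the sites of the terminal darts. It has size $O(j^3)$.
3. A separator $Z$ of the graph $H$ on the pieces, in which two pieces are adjacent if they are the side clusters of a corridor.

The graph $H$ is planar. To see this, place the tour on a circle. The corridors join its intervals by noncrossing chords on one side. The two intervals of each piece can be joined by noncrossing chords on the other side. Contracting each piece gives $H$.

By Lipton and Tarjan [18], an $N$-vertex planar graph has a set of $O(N^{2/3})$ vertices, computable in polynomial time, whose removal leaves components of size $O(N^{2/3})$. We choose $Z$ in this way. Then $Z$ has $O(j^2)$ pieces, and so does each component of $H-Z$. Call these components *groups*.

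Let $K$ consist of $W$ and all sites of the pieces in $Z$. A site of $A$ outside $K$ is *hidden*. It belongs to exactly one piece, and hence to exactly one group. The *territory* of a group is the union of the cells in $V(A)$ of its hidden sites.

**Lemma 8.** Territories are pairwise disjoint compact sets. If $s$ is hidden and no site of $K$ beats $s$ at $z$, then $z$ lies in the territory of the group of $s$.

*Proof.* If the cells of two hidden sites meet, they share an edge, part of which lies in a corridor. Both sites occur at ends of that corridor, and neither occurs at a terminal dart. So both belong to its side clusters, and they are in the same group.

At each point of $\operatorname{cell}(s,K\cup\{s\})$, some best site of $A$ is hidden. This connected set is therefore covered by territories, and so lies in just one of them. It contains $\operatorname{cell}(s,A)$, which identifies that territory. ∎

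A family of groups is *sufficient* for $y$ if Arc$(A,y)$ equals Arc$(R,y)$, where $R$ consists of $K$ and all sites of the pieces in those groups.

**Lemma 9.** A sufficient family of $O(1)$ groups can be found with $O(1)$ evaluations of Arc$(K,\cdot)$ and $j^{O(1)}$ further time.

*Proof.* Let $y\in J(p,q)$. Call a finite site *foreign* if it is not a site of $A$. We use induction on the number of foreign sites among $p,q$.

If $K$ kills $y$, return the empty family. If $p$ is hidden, Lemma 8 puts all of Arc$(K,y)$ in the territory of its group. By the same lemma, any site of $A$ that kills a point of this arc belongs to that group, so that group is sufficient. The same holds for $q$. From now on, each of $p,q$ is foreign or in $K$. Name them so that $q$ is foreign if either is, and so that $p$ is finite otherwise.

If $p$ is a site of $A$, locate $y$ among the witnesses of $A$ at $p$ by binary search. Before using a witness $w(pb)$, test whether $b$ kills $y$. If it does, then $b$ is hidden, and we return its group. Otherwise Lemma 5 applies to the comparison. The search ends with $y$ between consecutive witnesses $w(pb)$ and $w(pb')$. Call $b,b'$ the *guards*; they may coincide. If $p$ is not a site of $A$, there are no guards. Let $K'$ be $K$ together with the guards. No site of $K'$ kills $y$.

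**Case 1: neither site is foreign.** The *cut points* on $\partial\operatorname{cell}(p,A)$ are the witnesses of $A$, the nodes, and possibly $\omega$. The arc between two consecutive cut points is a corner of a corridor. Between the guards' witnesses there are $O(j^3)$ cut points, all with sites in $W$. Using Lemma 5, find consecutive cut points $u,u'$ such that $y$ lies in the closed arc between them on $\partial\operatorname{cell}(p,K')$.

On $\partial\operatorname{cell}(p,A)$, take the corner from $u$ to $u'$, the two preceding corners and the two following corners. Return the groups containing side clusters of their corridors. The resulting set $R$ contains every site of these corridors, so the five corners also lie on $\partial\operatorname{cell}(p,R)$.

If $R$ kills $y$, we are done. Otherwise $y$ lies on $\partial\operatorname{cell}(p,R)$, and by Lemma 5 it lies between $u$ and $u'$. Hence it lies on a $pq$-edge of $V(A)$. That edge has at most one cut point in its interior, so it is contained in the closure of the five corners. The sites defining its endpoints therefore belong to $R$, and the family is sufficient.

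**Case 2: $q$ is foreign.** Compute $e=\text{Arc}(K',y)$, which is an edge of $V'=V(K'\cup\{p,q\})$. Each endpoint $v$ of $e$ is a crossing of $p$, $q$ and some $a\in K'$. View $v$ as a point of $J(p,a)$. It has the same killers and one fewer foreign site, so we can recursively find a sufficient family for it. Return the two families, together with the groups of any hidden guards. The recursion has constant size.

It suffices to show that every site of $A$ that kills a point of $e$ belongs to a returned group. Let $I$ be a component of the set of points of $e$ killed by $A$. Every killer of a point of $I$ is hidden, and no site of $K$ beats it there. Since $I$ is connected, Lemma 8 puts all these killers in a single group. If $I$ contains an endpoint of $e$, the sufficient family for that endpoint must include this group.

It remains to show that $I$ does contain an endpoint of $e$. Suppose not. By general position, its closure lies in the interior of $e$. Put $V^*=V(A\cup\{p,q\})$. Choose $y_1,y_2\in e$ just beyond the two ends of $I$, so that both are interior to $pq$-edges of $V^*$. Join them by one arc through the interior of the cell of $p$ in $V^*$, and by another through the interior of the cell of $q$. These arcs form a Jordan curve $\lambda$.

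The interiors of the cells of $p$ and $q$ in $V'$, together with the interior of $e$, form an open disc $\Delta$ containing $\lambda$. Let $\Lambda$ be the side of $\lambda$ contained in $\Delta$. The edge $e$ crosses $\lambda$ exactly at $y_1$ and $y_2$, and its endpoints lie outside $\Delta$. Hence $\overline I\subset\Lambda$.

Every cell of $V^*$ other than those of $p$ and $q$ avoids $\lambda$. Call its site *enclosed* if the cell lies in $\Lambda$. Then:

- The third site at an endpoint of $I$ is an enclosed site of $A$.
- No site of $K'\setminus\{p\}$ is enclosed, since even its cell in $V'$ avoids $\Delta$.
- Sites joined by an edge of $A$ have cells in $V^*$ that meet at its witness.

Follow a path in $A$ from an enclosed site to a site of $K$. The first site on this path that is not enclosed must be $p$. So $p$ is a site of $A$, and some witness $w(pt)$ of $A$ lies in $\Lambda$.

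In $V'$, the edge $e$ contains $y$ and contains neither guard's witness. By Lemma 5, both $y_1$ and $y_2$ lie between $w(pb)$ and $w(pb')$ on the boundary of the cell of $p$ in $V^*$. The part of this boundary in $\Lambda$ is an arc from $y_1$ to $y_2$. It avoids both guards' witnesses, because the guards are not enclosed. It therefore lies strictly between two consecutive witnesses of $A$, and cannot contain $w(pt)$. This is a contradiction. ∎

**Lemma 10.** Both queries on a level-$j$ cluster take $O(2^{3j/4})$ time. Given the data for lower levels, the data for such a cluster can be built in $O(2^{4j/5})$ time.

*Proof.* By Lemma 9, an Arc query needs $O(j^2)$ Arc queries to pieces. The sites of $W$ are handled individually.

For a Median query, the stored corners of the nodes either identify the answer as a node, or identify the corridor containing it. In the latter case they also give the three ends of that corridor that lead towards the query ends. Apply Lemma 7 to this corridor, with $k\le4$. This needs $O(j^2)$ queries to pieces.

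The worst-case query time thus satisfies

$$Q(j)\le Cj^2Q(j^-)+j^C$$

for an absolute constant $C$. We have

$$Cj^2\,2^{3j^-/4}\le Cj^{-1/4}\,2^{3j/4}\le\tfrac12\,2^{3j/4}$$

for $j>j_0$, so induction gives $Q(j)=O(2^{3j/4})$.

By Lemma 7, building the data takes $j^{O(1)}$ queries to pieces and $j^{O(1)}$ further time. This is $O(2^{4j/5})$. ∎

## 6. Proof of Theorem 1

If $L\le j_0$, use brute force. Otherwise, build the data for all clusters from the bottom up. This takes time

$$\sum_j O(n/2^j)\,2^{4j/5}=O(n).$$

Then refine $\tau(T)$ from the top down. At *stage $j$*, it is partitioned into explicit nodes and $N_j$ corridors whose side clusters have level $j$. The stored subdivision of $\tau(T)$ gives the first stage, $j=L^-$.

If $j>j_0$, cut the runs of each corridor wherever consecutive darts belong to different clusters of level $j^-$. The corridor now has $O(j^3)$ runs. Subdivide it, which takes $O(2^{4j/5})$ time by Lemmas 7 and 10. Doing so for all corridors gives stage $j^-$.

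Each cluster occupies at most two intervals of the tour, so there are $O(n/2^{j^-})$ cuts in total. Hence

$$N_{j^-}\le C'\bigl(N_j+n/2^{j^-}\bigr)$$

for an absolute constant $C'$. Since $2^{j-j^-}\ge j^3\ge2C'$, induction gives $N_j=O(n/2^j)$. The total time for all stages is again $O(n)$.

Once $j\le j_0$, every corridor has $O(1)$ ends. Make each end a run and subdivide once more, in constant time per corridor. All vertices and edges of $\tau(T)$ are now explicit. Rejoining the two darts at each witness gives $V(S)$. ∎

## 7. Proof of Theorem 2

Let $s$ be the site to be deleted. List the sites across the edges of its cell as $a_1,\dots,a_h$, allowing repetitions and $\infty$. Let $v_i$ be the vertex between the edges of $a_i$ and $a_{i+1}$, with indices modulo $h$. Let $N$ be the set of finite sites in the list.

Each $v_i$ is interior to an $a_ia_{i+1}$-edge of $V(N)$. Choose a spanning tree of the closed walk $a_1\cdots a_h$, and use the corresponding crossings $v_i$ as witnesses.

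The cells of $s$ and of a neighbour $a$ are discs with disjoint interiors, so their common boundary points occur in opposite cyclic orders. By Lemma 5, one traversal of the cell of $s$ therefore gives the order of the relevant points $v_i$ around every cell of $V(N)$. We now have a witnessed tree for $N$, and Theorem 1 computes $V(N)$ in $O(h)$ time.

The diagrams $V(N)$ and $V(S\setminus\{s\})$ agree on $\operatorname{cell}(s,S)$. Indeed, for finite $t\ne s$, the connected set $\operatorname{cell}(t,S\setminus\{s\})$ is covered by the closed sets $\operatorname{cell}(t,S)$ and $\operatorname{cell}(s,S)$. It contains the first. If it meets the second, the two sets must meet, so $t\in N$. Thus, throughout $\operatorname{cell}(s,S)$, all best remaining sites belong to $N$.

Locate all the $v_i$ on $V(N)$ by merging two cyclically sorted lists around each cell, using Lemma 5. From each $v_i$, search $V(N)$ in the direction killed by $s$, stopping at the points $v_1,\dots,v_h$. This extracts the part of $V(N)$ in the old cell, which we splice into $V(S)$. All these steps take $O(h)$ time. ∎

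## 8. Polytopes

### Proof of Theorem 3

Find a facet $F$ and its three adjacent facets by gift wrapping, in $O(n)$ time. Choose a point $o$ beyond $F$ and beneath those three facets. The facets visible from a point form an edge-connected set, so $o$ sees only $F$.

Apply a projective transformation that sends the plane through $o$ parallel to $F$ to infinity, and sends $o$ to the upward vertical direction. That plane misses the polytope, so the combinatorial structure is preserved. Now $F$ is the only upper facet.

Associate with each transformed point $(x_p,y_p,z_p)$ the function

$$f_p(u,v)=z_p-ux_p-vy_p,$$

and let smaller values beat larger ones. The bisectors are lines, and all regions are nonempty and convex. Since no four points are coplanar, the assumptions of Section 2 hold. The dual graph is the graph of the polytope, with $\infty$ joined to the three vertices of $F$.

Witnesses for edges between finite sites need not be supplied. To compare $w(ab)$ with the crossing of $J(a,b)$ and $J(a,c)$, note that the witness lies on the half-line that $c$ does not kill. Theorem 1 now applies. ∎

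### Batched changes

For Theorem 4 we change the tree repeatedly, keeping the clusters that are unaffected. Here $n$ denotes the initial number of sites.

**Lemma 11.** There is a constant $0<\eta<1$ such that, once the cluster data are built, each of the following takes $O(n^{1-\eta}k^\eta)$ time for $1\le k=O(n)$.

(a) Update the hierarchy and its data when $T$ becomes a witnessed tree for a subset of the sites through $k$ edge insertions and deletions, whose positions in the cyclic orders are given.

(b) Compute the embedded skeleton of $k\ge2$ given ends of $\tau(T)$, with the corners of its nodes.

*Proof.* For a constant $c\ge2$, choose $\eta$ with $(2c)^\eta<2^{1/5}$. Since $\min(x,y)\le x^\eta y^{1-\eta}$,

$$\sum_j\min(c^jk,\;n/2^j)\,2^{4j/5}=O(n^{1-\eta}k^\eta).\tag{2}$$

(a) Call an edge *touched* if it is inserted, deleted, or next to such an edge in a cyclic order. A cluster without touched edges keeps its boundary gaps, and mergeability between two such clusters is unchanged.

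At level $0$, replace the records of the touched edges. At level $j$, begin with the old clusters all of whose children were retained. Add every remaining level-$(j-1)$ cluster as a new cluster by itself, and run the merging loop of Section 3. Every merge involves a new cluster. Lemma 6 continues to hold, since its counts use only the size bound and the stopping condition.

Let $d_j$ count the clusters discarded or created at level $j$. Old and new clusters have $O(1)$ children, so $d_0=O(k)$ and $d_j=O(d_{j-1})$. Also $d_j=O(n/2^j)$. The data of a retained cluster depend only on its descendants, and so remain valid. Lemma 10 and (2) bound the cost of building the rest.

(b) Flag all clusters containing a given end. Run the refinement of Section 6, but refine only corridors that have a flagged side cluster. A level-$j$ cluster has at most $2^{j+1}$ darts. So stage $j$ refines $O(\min(2^jk,n/2^j))$ corridors, and (2) bounds the time.

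Throughout, record which corner of $\tau(T)$ contains each junction of a corridor. At the end, the nodes and corridors form a plane tree in which every given end is a leaf. Prune this tree to obtain the skeleton. ∎

### Proof of Theorem 4

Assume $|B|\ge4$, and use the diagram from the proof of Theorem 3. Choose any spanning tree $T$ of its dual graph and build the cluster data. Let $X$ consist of the points that are neither in $B$ nor vertices of $F$.

We delete $X$ in rounds. Since $F$ is retained, the current dual graph $D$ is always a simple triangulation, and hence is 3-connected. We maintain only $T$ and its cluster data. With $k_i=(5/6)^in$, the invariant before round $i$ is that $|X|\le k_i$ and that $O(k_i)$ edges of $T$ meet $X$. A round has three steps.

**1. Find the adjacencies.** Call the single sites of $X$ and the components of $T-X$ *parts*. Let $G$ be obtained from $D$ by contracting each part. Apply Lemma 11(b) to the darts of the tree edges that meet $X$.

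These darts cut the cyclic sequence of corners into $O(k_i)$ intervals, each belonging to one part. Their cyclic order is the Euler tour of the tree of parts, so it identifies the part of each interval. An edge of $\tau(T)$ belongs to the skeleton exactly when its two corners lie in different intervals. These two intervals stay the same along a skeleton path between consecutive nodes or ends. The skeleton therefore gives $G$, together with an explicit Voronoi edge for each adjacency.

**2. Choose sites to delete.** By planarity, the greedy algorithm finds in $O(k_i)$ time an independent set $X'\subseteq X$ of $G$ with $|X'|\ge|X|/6$. In $D$, the neighbours of each site of $X'$ form a cycle that avoids $X'$. Hence $D-X'$ and $G-X'$ are connected.

**3. Repair the tree.** Extend a maximal spanning forest of $G-X$ to a spanning tree of $G-X'$. The corresponding dual edges, together with $T-X$, form a spanning tree $T'$ of $D-X'$. These edges remain dual edges after $X'$ is deleted, and $T'$ differs from $T$ in $O(k_i)$ edges.

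Take each new witness immediately next to a skeleton node. The corners of that node and the embedding of the skeleton give its positions in the cyclic orders. If the skeleton has no node, then $X$ is a single leaf and no new edge is needed. Apply Lemma 11(a), and replace $X$ by $X\setminus X'$.

To verify the invariant, let $X$ denote the set at the start of the round, and let $c$ be the number of components of $D-X$. If $c\ge2$, then by 3-connectivity each component has at least three neighbours in $X$. Contracting the components gives a planar bipartite graph between them and $X$, so $3c\le2(c+|X|)$. Thus $c\le2|X|$, and this also holds when $c=1$. Because we began with a maximal forest of $G-X$, at most $c+|X|\le3k_i=O(k_{i+1})$ edges of $T'$ meet $X\setminus X'$.

All rounds together take time

$$\sum_i O(n^{1-\eta}k_i^\eta)=O(n)\sum_i(5/6)^{\eta i}=O(n).$$

When $X$ is empty, Theorem 1 gives the hull of $B$ together with the vertices of $F$. At most three unwanted vertices remain. Removing one of them from the edge graph leaves a connected spanning subgraph of the new hull's graph, with the same cyclic orders. Theorem 3 completes it in linear time. After at most three such steps we have $\operatorname{conv}B$. ∎
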